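\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{enumerate, amsfonts, amssymb, amsthm, amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}
\newtheorem{convention}[equation]{Convention}

\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\proj}{proj}

\begin{document}
\title{Lifting Polarities to Buildings of Type $F_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Medts, Segev and Weiss proved that polarities of Moufang quadrangles of type $F_4$
and Galois involutions of Moufang octagons fixing panels of exactly one type
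produce the same Moufang sets, that these Moufang sets all come from Klein four-groups acting
on buildings of type $F_4$, and that their little projective groups are simple.
We give a short proof of all three statements. The main step extracts a quadratic extension
of the ground field, together with a Tits endomorphism of that extension, directly from the
multiplication determined by the polarity.
\end{abstract}
\maketitle

\section{Introduction}

Several exceptional objects in Tits' theory of spherical buildings are best understood
as sets of fixed points in a larger building. The general mechanism is the theory of descent
of M\"uhlherr, Petersson and Weiss \cite{MPW}. Under a thickness hypothesis, the residues of a
Moufang building stabilized by a group of automorphisms form a new building. When the
new building has rank~$1$, it is a Moufang set.

Two families of Moufang polygons descend from the mixed buildings of type $F_4$.
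Tits \cite{octagons} obtained the Moufang octagons from polarities of these buildings.
M\"uhlherr and Van Maldeghem \cite{MV1} obtained Weiss' quadrangles of type $F_4$
from Galois involutions; other treatments can be found in \cite{MW1} and \cite{RV}.
In each family a second descent is sometimes possible, by a polarity of the quadrangle or by
a Galois involution of the octagon. The first Moufang sets of this kind appeared in
\cite{MV2} (see also \cite{Struyve}), along with the conjecture that the two procedures
have the same outcome.

De Medts, Segev and Weiss \cite{DSW} proved the conjecture by showing that in both cases the
second involution lifts to a building of type $F_4$. They also proved that the root groups
of the resulting Moufang set generate a simple group. We know of no other proof of
these theorems. They are stated in \S\ref{sec:main}, and the purpose of this
paper is to prove them, in full generality, by a much shorter route.

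The difficult part is to lift a polarity $\rho$ of a quadrangle. The quadrangle is described
by an anisotropic quadratic space $(K,V,q)$. As was discovered in \cite{DSW}, $\rho$ determines a
Tits endomorphism $\theta$ of $K$ and a multiplication on $V$ such that
\begin{equation}\label{eq:comp}
q(u*v)=q(u)q(v)^\theta.
\end{equation}
This structure is called a {\it polarity algebra}.
One needs a quadratic extension of $K$ that splits $q$ and to which $\theta$
extends as a Tits endomorphism, and not every splitting field will do \cite[\S10]{DSW}.
In \cite[\S\S7--9]{DSW}, a long series of identities is used to show that a suitable Arf
invariant has the form $x^\theta+x$. The quadrangle is then given new coordinates by
a theorem from \cite{DM}, and $\rho$ is computed in these coordinates.

We begin instead with \eqref{eq:comp}, which can be read off from the definition of the
quadrangle. Since $q$ is anisotropic, two vectors are equal as soon as $q$ vanishes on their sum,
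and this gives at once the two further identities we need. They show that, after a correction
by the radical, every non-degenerate plane $P$ in $V$ has the property that $P*P$ is again a plane.
Right multiplications by elements of $P$ are therefore similitudes of a binary form,
that is, scalars from a quadratic extension $E$. The resulting map from $P\cong E$ to $E$ is
the required Tits endomorphism, and the whole multiplication table follows (\S\ref{sec:normal}).

In \S\ref{sec:xi} we find this table inside a building of type $F_4$. With the roots
indexed by eighth roots of unity, its four entries are instances of a single commutator relation.
We do not need the embedding theorem of \cite{MV1}. Simplicity is proved in \S\ref{sec:simple}
with one diagonal automorphism. This replaces the computation of the structure map and
of three Suzuki subsets in \cite[\S\S16--18]{DSW}.

The overall plan, the identities in \ref{algebra} and \ref{identities}, the equations
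imposed on $P$ and the table in \ref{normal} all occur in \cite{DSW}, and our involution $\xi$ is,
up to notation, the one used in \cite{MV1} and \cite{DSW}. What is new is the way they are
derived and compared. No result of \cite{DSW} is assumed. Apart from basic facts about
buildings, we rely on the theory of descent, Tits' description of the octagons,
the definition and classification of the Moufang quadrangles in \cite{TW}
and Iwasawa's simplicity criterion, all of which are used in \cite{DSW} as well.

\begin{convention}
Automorphisms and field endomorphisms are written as exponents and composed from left to right.
In a group, $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$, so that
\begin{equation}\label{eq:comm}
[xy,z]=[x,z]^y[y,z],\qquad [x,yz]=[x,z][x,y]^z.
\end{equation}
All fields of definition have characteristic~$2$. A {\it Tits endomorphism} of such a field is an
endomorphism $\theta$ with $t^{\theta^2}=t^2$ for all $t$.
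\end{convention}

\section{Descent and Polarities}

We first collect the facts about descent that will be used.

\begin{definition}
Let $\Gamma$ be a group of automorphisms of a building $\Delta$. The minimal
$\Gamma$-stable residues are called {\it $\Gamma$-chambers}. A {\it $\Gamma$-panel} is a
$\Gamma$-stable residue which is minimal among those properly containing some given $\Gamma$-chamber.
If $\Gamma$ stabilizes a proper residue and every $\Gamma$-panel contains three or more
$\Gamma$-chambers, then $\Gamma$ is a {\it descent group}. We write $\Delta^\Gamma$ for the
system of $\Gamma$-chambers and $\Gamma$-panels.
\end{definition}

\begin{notation}\label{radical}
Let $R$ be a residue of a Moufang spherical building. Its {\it unipotent radical} $U_R$
is generated by the root groups of those roots of an apartment $\Sigma$ meeting $R$
which contain $R\cap\Sigma$. It does not depend on $\Sigma$, it acts trivially on $R$ and it is
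sharply transitive on the residues opposite $R$; see \cite[24.17 and 24.21]{MPW}.
\end{notation}

\begin{theorem}\label{descent}
Let $\Gamma$ be a descent group of a Moufang spherical building $\Delta$.
\begin{enumerate}[\rm(i)]
\item The $\Gamma$-chambers have a common type $A$. For each $\Gamma$-orbit $O$ of
nodes outside $A$, the opposition map of the subdiagram $A\cup O$ preserves $A$.
\item $\Delta^\Gamma$ is a spherical building whose rank is the number of these orbits.
Two $\Gamma$-chambers are opposite in $\Delta^\Gamma$ if and only if they are opposite in $\Delta$.
If $\Delta$ has type $F_4$ and $\Gamma$ preserves types, then $\Delta^\Gamma$ has
type $F_4$ for $A=\emptyset$ and type $B_2$ for $A=\{2,3\}$.
\item If the rank is at least~$2$, then $\Delta^\Gamma$ is Moufang and for each $\Gamma$-chamber $R$,
the centralizer $C_{U_R}(\Gamma)$ acts faithfully on $\Delta^\Gamma$ as the unipotent radical of $R$.
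\item If the rank is~$1$, then the $\Gamma$-chambers form a Moufang set, also denoted by
$\Delta^\Gamma$. Its root group at $R$ is induced by $C_{U_R}(\Gamma)$ and is sharply
transitive on the other $\Gamma$-chambers.
\end{enumerate}
\end{theorem}

\begin{proof}
See \cite[Chapters 22 and 24]{MPW}, in particular 22.20, 24.31 and 24.32.
\end{proof}

A {\it polarity} is an automorphism of order~$2$ that does not preserve types.

\begin{lemma}\label{absolute}
Every polarity of a building of type $B_2$ or $F_4$ stabilizes an apartment and
fixes two opposite chambers in it.
\end{lemma}

\begin{proof}
Every involution of a spherical building stabilizes an apartment \cite[25.15]{MPW}.
A polarity acts on this apartment as an orthogonal involution which interchanges the directions
of the long and the short roots. It sends no root to its negative, so no root
is orthogonal to its fixed space. The fixed space therefore contains a vector $x$ lying on no wall,
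and the chambers containing $x$ and $-x$ are fixed.
\end{proof}

\section{Mixed Buildings and Octagons}\label{sec:mixed}

Let $\theta$ be a Tits endomorphism of a field $E$. We write $\Delta=F_4(E,\theta)$ for the mixed
building of type $F_4$ whose short and long root groups are parametrized by $E$ and $E^\theta$,
respectively \cite[10.3.2]{bn}. Following \cite{octagons}, we scale all roots to length~$1$ and
use $\theta$ to parametrize the long root groups by $E$ too.

\begin{notation}\label{roots}
Let $\zeta=(1+\sqrt{-1})/\sqrt2$ and give ${\mathbb C}^2={\mathbb R}^4$ its real inner
product $\gen{\ ,\ }$. The scaled root system $\Phi$ consists of the $48$ vectors
$$a_i=(\zeta^i,0),\qquad b_k=(0,\zeta^k),\qquad
a_{i,k}=(\zeta^i,\zeta^k)/\sqrt2\quad(i\equiv k\bmod 2),$$
with indices modulo~$8$. Let $\Phi_i$ consist of $a_i$ and the four roots $a_{i,k}$.
We take $b_1,\ldots,b_4$ and the elements of $\Phi_1,\ldots,\Phi_4$ as positive roots.
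The simple roots, in the order of the nodes $1,2,3,4$, are then
$$a_{4,6},\quad b_1,\quad b_4,\quad a_{1,7}.$$
We identify the Coxeter complex of $\Phi$ with an apartment $\Sigma$ of $\Delta$. Let $c$ be the
positive chamber, $c^-$ its opposite in $\Sigma$ and $W$ the Weyl group.

Let $\pi$ be the isometry of $\Phi$ that replaces each index $j$ by $5-j$. It reverses the list
of simple roots. Let $r$ be the isometry that changes the sign of the second complex coordinate, so
that $r$ replaces $k$ by $k+4$. It is the longest element of the parabolic subgroup of $W$
of type $\{2,3\}$, and it commutes with $\pi$.
\end{notation}

We make $E^*$ into a ${\mathbb Z}[\sqrt2]$-module by setting $t^{\sqrt2}=t^\theta$.

\begin{theorem}\label{coordinates}
There are isomorphisms $x_a$ from the additive group of $E$ to the root groups $U_a$, $a\in\Phi$,
with the following properties.
\begin{enumerate}[\rm(i)]
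\item For all $s,t\in E$,
$$[x_a(s),x_b(t)]=\begin{cases}
1&\text{if }\gen{a,b}\ge0,\\
x_{a+b}(st)&\text{if }\gen{a,b}=-1/2,\\
x_{\sqrt2a+b}(s^\theta t)\,x_{a+\sqrt2b}(st^\theta)&\text{if }\gen{a,b}=-1/\sqrt2.
\end{cases}$$
\item An automorphism of $\Delta$ stabilizing $\Sigma$ is determined by its action on the groups $U_a$.
For each isometry $w$ of $\Phi$, there is such an automorphism $n_w$ with $x_a(t)\mapsto x_{w(a)}(t)$.
For each ${\mathbb Z}[\sqrt2]$-linear map $h$ from the ${\mathbb Z}[\sqrt2]$-span of $\Phi$
to $E^*$, there is a {\rm diagonal} automorphism with $x_a(t)\mapsto x_a(h(a)t)$.
The values of $h$ on the simple roots are arbitrary.
\item The root groups and the diagonal automorphisms generate a normal subgroup $G$ of $\Aut(\Delta)$.
It contains $n_w$ for $w\in W$ and is transitive on the pairs formed by an apartment
and one of its chambers. Its elements fixing $\Sigma$ pointwise are the diagonal automorphisms.
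\item Each automorphism $\chi$ of $E$ with $E^{\theta\chi}=E^\theta$ acts on $\Delta$ as a
{\rm field} automorphism, sending $x_a(t)$ to $x_a(t^\chi)$ for short $a$ and to
$x_a(t^{\theta\chi\theta^{-1}})$ for long $a$. The field automorphisms form a complement to $G$ in the
group of type-preserving automorphisms.
\end{enumerate}
\end{theorem}

\begin{proof}
These are the Chevalley relations and the usual description of the automorphisms, in which
no signs occur in characteristic~$2$. See \cite[\S10]{bn}, \cite[\S1]{octagons} and
\cite[\S10]{Steinberg}.
\end{proof}

\begin{theorem}\label{tits}
The polarity $\sigma:=n_\pi$ generates a descent group with $A=\emptyset$, and
$\Omega:=\Delta^{\gen\sigma}$ is the Moufang octagon ${\mathcal O}(E,\theta)$.
Each automorphism of $\Omega$ is the restriction of a type-preserving
automorphism of $\Delta$ that commutes with $\sigma$. This extension is unique.
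\end{theorem}

\begin{proof}
Except for uniqueness, this is due to Tits \cite[\S1, in particular 1.6 and 1.13.1]{octagons}.
A type-preserving automorphism $g$ which is trivial on $\Omega$ fixes $c$ and $c^-$, so it is the
product of a diagonal and a field automorphism. For each $u\in C_{U_c}(\sigma)$, it fixes
$(c^-)^u$ and hence centralizes $u$. Taking $u=x_{a_{1,7}}(t)x_{a_{4,6}}(t)$ for $t\in E$ and
$u=x_{b_1}(1)x_{b_4}(1)x_{b_2}(1)$, we find that both factors of $g$ are trivial.
\end{proof}

\begin{definition}\label{galois}
Let $\chi\ne1$ be as in \ref{coordinates}(iv). A {\it $\chi$-involution} of $\Delta$ is an element of
order~$2$ in $G\chi$. A {\it $\chi$-involution} of $\Omega$ is an automorphism whose extension
in \ref{tits} is a $\chi$-involution of $\Delta$. When $\chi$ is not specified, we speak of a
{\it Galois involution}. These are the notions of \cite{MW2}, with the Galois maps normalized
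as in \cite[4.4]{DSW}.
\end{definition}

\begin{theorem}\label{rhizo}
A Galois involution of $\Delta$ that stabilizes a proper residue generates a descent group.
\end{theorem}

\begin{proof}
This is a special case of \cite[12.2(ii)]{MW2}.
\end{proof}

\section{Main Results}\label{sec:main}

We keep the notation of \S\ref{sec:mixed}. In particular, $\sigma$ always denotes the
polarity in \ref{tits}.

\begin{definition}
A Galois involution $\xi$ of $\Delta$ is {\it admissible} if it commutes with $\sigma$ and the
$\gen\xi$-chambers have type $\{2,3\}$. In this case $\sigma$ induces a polarity of the
quadrangle $\Delta^{\gen\xi}$.
\end{definition}

The next three theorems are proved in \S\ref{sec:proofs}.

\begin{theorem}\label{main1}
Let $\rho$ be a polarity of a Moufang quadrangle $\Xi$ of type $F_4$. For a suitable pair
$(E,\theta)$, there are an admissible involution $\xi$ of $\Delta=F_4(E,\theta)$ and
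an isomorphism $\Xi\to\Delta^{\gen\xi}$ under which $\rho$ corresponds to $\sigma$.
\end{theorem}

\begin{theorem}\label{main2}
Let $\kappa$ be a $\chi$-involution of ${\mathcal O}(E,\theta)$ that fixes panels of
exactly one type. Then $\kappa$ is the restriction of an admissible $\chi$-involution $\xi$ of
$\Delta=F_4(E,\theta)$, and the Moufang quadrangle $\Delta^{\gen\xi}$ is of type $F_4$.
\end{theorem}

\begin{theorem}\label{main3}
Let $\xi$ be an admissible $\chi$-involution of $\Delta=F_4(E,\theta)$ and let
$\Gamma=\gen{\xi,\sigma}$.
\begin{enumerate}[\rm(i)]
\item $\chi$ has order~$2$ and commutes with $\theta$, and
$\Delta^{\gen{\sigma\xi}}\cong{\mathcal O}(E,\theta\chi)$.
\item $\Gamma$ is a descent group of order~$4$.
\item On each of the octagons $\Delta^{\gen\sigma}$ and $\Delta^{\gen{\sigma\xi}}$, $\xi$ induces a
$\chi$-involution that fixes panels of exactly one type.
\item The four Moufang sets $\Delta^\Gamma$, $(\Delta^{\gen\xi})^{\gen\sigma}$,
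$(\Delta^{\gen\sigma})^{\gen\xi}$ and $(\Delta^{\gen{\sigma\xi}})^{\gen\xi}$ have the same
points and the same root groups.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{conjecture}
A Moufang set arises from a polarity of a Moufang quadrangle of type $F_4$ if and only if it
arises from a Galois involution of a Moufang octagon that fixes panels of exactly one type.
\end{corollary}

\begin{proof}
By \ref{main1}--\ref{main3}, each condition says that the Moufang set is isomorphic to
$\Delta^{\gen{\xi,\sigma}}$ for some admissible $\xi$.
\end{proof}

In \cite{DSW}, these Moufang sets are said to be {\it of outer $F_4$-type}. We prove the
last theorem in \S\ref{sec:simple}.

\begin{theorem}\label{simple}
The root groups of a Moufang set of outer $F_4$-type generate a simple group.
\end{theorem}

\begin{remark}
Theorem~4.1 of \cite{DSW} is the conjunction of \ref{main1} and \ref{main3}, and Theorem~4.2 is the
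conjunction of \ref{main2} and \ref{main3}. Corollary~4.3 and Theorem~4.7 of \cite{DSW} are
\ref{conjecture} and \ref{simple}.
\end{remark}

\section{The Algebra of a Polarity}\label{sec:algebra}

In this section and the next two, $\Xi$ is a Moufang quadrangle of type $F_4$ and
$\rho$ is a polarity of $\Xi$. We start by recalling the definition of $\Xi$ from \cite[16.7]{TW}.

\begin{notation}\label{quadrangle}
There are fields $K^2\subset F\subset K$, elements $\alpha\in F^*$ and $\beta\in K^*$ and a separable
quadratic extension $L/K$, with conjugation $x\mapsto\bar x$, norm $N$ and trace $T$.
Let $D=FL^2$. The set $V=L\oplus L\oplus F$ is a vector space over $K$, where $t\in K$ acts on the
last summand as $t^2$, and $\hat V=D\oplus D\oplus K$ is a vector space over $F$.
For $u=(u_1,u_2,s)\in V$ and $w=(w_1,w_2,t)\in\hat V$, let
$$q(u)=\beta^{-1}\bigl(N(u_1)+\alpha N(u_2)\bigr)+s,\qquad
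\hat q(w)=\alpha\bigl(N(w_1)+\beta^2N(w_2)\bigr)+t^2.$$
The quadratic form $q$ is required to be anisotropic. The radicals of the associated bilinear
forms $f$ and $\hat f$ are the last summands.

The quadrangle $\Xi$ has a root group sequence $(U_+,U_1,\ldots,U_4)$, with isomorphisms
$x_i$ from $\hat V$ (for $i$ odd) or $V$ (for $i$ even) to $U_i$,
in which $[U_i,U_{i+1}]=1$ and
\begin{align*}
[x_1(w),x_3(w')]&=x_2(0,0,\hat f(w,w')),\\
[x_2(u),x_4(u')]&=x_3(0,0,f(u,u')),\\
[x_1(w),x_4(u)]&=x_2(u\cdot w)\,x_3(w\cdot u).
\end{align*}
Here $u\cdot w=(p_1,p_2,\ s\hat q(w)+z)$, where
\begin{gather*}
p_1=tu_1+\alpha\bar w_1u_2+\alpha\beta w_2\bar u_2,\qquad
p_2=tu_2+w_1u_1+\beta w_2\bar u_1,\\
z=\alpha T(u_1^2w_1\bar w_2)+\alpha^2T(u_2^2\bar w_1\bar w_2).
\end{gather*}
Thus $u\cdot w$ is $K$-linear in $u$, and $u\cdot\lambda w=\lambda(u\cdot w)$ for $\lambda\in F$.
Of the formula for $w\cdot u$ we need only two special cases:
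\begin{equation}\label{eq:special}
w\cdot(0,0,s)=sw,\qquad (0,0,t)\cdot u=(0,0,tq(u)).
\end{equation}
\end{notation}

\begin{lemma}\label{norm}
$q(u\cdot w)=q(u)\hat q(w)$ for all $u\in V$ and $w\in\hat V$.
\end{lemma}

\begin{proof}
Expand $N(p_1)+\alpha N(p_2)$. The six norms add up to $(N(u_1)+\alpha N(u_2))\hat q(w)$.
Among the six traces, $\alpha tT(u_1\bar u_2w_1)$ and $\alpha\beta tT(\bar u_1\bar u_2w_2)$
each occur twice, and the remaining two add up to $\beta z$. Hence the term $z$ cancels in $q(u\cdot w)$.
\end{proof}

By \ref{absolute} and the Moufang property, we may assume that $\rho$ stabilizes the apartment and
the chamber at which the root group sequence is based. Then $U_i^\rho=U_{5-i}$.

\begin{proposition}\label{algebra}
There are a Tits endomorphism $\theta$ of $K$, an additive bijection $t\mapsto[t]$ from $K$ to the
radical $[K]$ of $f$ with $q([t])=t^\theta$, a multiplication $*$ on $V$ and
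isomorphisms $y_i\colon V\to U_i$ such that $y_i(v)^\rho=y_{5-i}(v)$,
\begin{equation}\label{eq:relations}
\begin{aligned}
{}[y_i(u),y_{i+2}(v)]&=y_{i+1}([f(u,v)])\qquad(i=1,2),\\
[y_1(v),y_4(u)]&=y_2(u*v)\,y_3(v*u)
\end{aligned}
\end{equation}
and, for all $u,v,w\in V$ and $t\in K$:
\begin{itemize}
\item[\rm(P1)] $u*v$ is $K$-linear in $u$, and $u*tv=t^\theta(u*v)$.
\item[\rm(P2)] $u*[t]=tu$ and $[t]*u=[tq(u)]$.
\item[\rm(P3)] $u*(v+w)=u*v+u*w+[f(v*u,w)]$.
\item[\rm(P4)] $q(u*v)=q(u)q(v)^\theta$.
\end{itemize}
\end{proposition}

\begin{proof}
Define $\varphi\colon V\to\hat V$ by $x_4(v)^\rho=x_1(\varphi(v))$. Since $\rho$ maps $C_{U_4}(U_2)$
onto $C_{U_1}(U_3)$, $\varphi$ maps the radical of $f$ onto that of $\hat f$.
Let $\varphi(0,0,1)=(0,0,\varepsilon)$ and set
$$[t]=\varphi^{-1}(0,0,\varepsilon t),\qquad t^\theta=q([t]),\qquad
u*v=\varepsilon^{-1}\bigl(u\cdot\varphi(v)\bigr).$$
Then $\theta$ is an additive bijection from $K$ to $F$ with $1^\theta=1$, we have $[t]=(0,0,t^\theta)$,
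and $u*[t]=tu$. Let
$$y_4(v)=x_4(v),\quad y_2(v)=x_2(\varepsilon v),\quad y_1(v)=y_4(v)^\rho,\quad y_3(v)=y_2(v)^\rho.$$
The $U_2$-component of $[y_1(v),y_4(u)]$ is $y_2(u*v)$. Since $U_2U_3$ is an elementary abelian
$2$-group, $\rho$ maps this commutator to $[y_1(u),y_4(v)]$. This yields the second relation in
\eqref{eq:relations}, and with it
\begin{equation}\label{eq:y3}
y_3(v*u)=x_3(\varphi(v)\cdot u).
\end{equation}
For $u=[t]$, this reads $y_3(tv)=x_3(t^\theta\varphi(v))$ by \eqref{eq:special}. Hence
$$y_3(v)=x_3(\varphi(v))\quad\text{and}\quad\varphi(tv)=t^\theta\varphi(v).$$
It follows that $\theta$ is multiplicative, that (P1) holds and that $t[1]=[t^\theta]$.
Applying $q$ to the last equation gives $t^2=t^{\theta^2}$.

For $v=[t]$, \eqref{eq:special} and \eqref{eq:y3} give $[t]*u=[tq(u)]$. Thus (P2) holds.
By \ref{norm}, $q(u*v)=q(u)\varepsilon^{-2}\hat q(\varphi(v))$. The case $u=[1]$ shows that
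$\varepsilon^{-2}\hat q(\varphi(v))=q(v)^\theta$. Thus (P4) holds. Next,
$$[y_2(u),y_4(v)]=x_3(0,0,\varepsilon f(u,v))=y_3([f(u,v)]),$$
and conjugation by $\rho$ gives the remaining relation in \eqref{eq:relations}. Finally,
(P3) results from expanding $[y_1(v)y_1(w),y_4(u)]$ by \eqref{eq:comm} and comparing $U_2$-components.
\end{proof}

\section{The Normal Form}\label{sec:normal}

We now determine the multiplication. We use only (P1)--(P4), the equation $q([t])=t^\theta$,
the anisotropy of $q$ and the fact that $[K]$ has codimension~$4$ in $V$.
The field $L$ plays no further role.

\begin{lemma}\label{identities}
For all $u,v\in V$:
\begin{enumerate}[\rm(i)]
\item The bilinear form $(x,y)\mapsto f(x*v,y)$ on $V$ is alternating.
\item $(u*v)*v=q(v)^\theta u$.
\item $u*(v*u)=q(u)(u*v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (i) is the case $w=v$ of (P3). In each of (ii) and (iii), $q$ takes the same
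value on both sides by (P4). Since $q$ is anisotropic, it suffices to show that the two sides are
orthogonal. For (ii), this holds because $f((u*v)*v,u)=f(u*v,u*v)=0$ by (i).
For (iii), apply $q$ to (P3) to get
$$f(u*v,u*w)=f(v*u,w)^\theta+q(u)f(v,w)^\theta.$$
When $w=v*u$, the first term on the right vanishes, and so does the second by (i).
\end{proof}

\begin{lemma}\label{planes}
There is an orthogonal decomposition $V=P\oplus Q\oplus[K]$, with $P$ and $Q$ of dimension~$2$,
such that $P*P\subset Q$.
\end{lemma}

\begin{proof}
Choose $d,e\in V$ with $f(d,e)=1$ and let $\lambda(v)=f(d*v,e)$. The map $\lambda$ is additive and
$\theta$-semilinear, and $\lambda([t])=t$. Its kernel $V_0$ is therefore a subspace complementary to $[K]$.
By (P1) and (P2), adding elements of $[K]$ to $d$ and $e$ does not change $\lambda$, so we may assume
that $d,e\in V_0$. Let $P$ be the span of $d$ and $e$ and let $Q=V_0\cap P^\perp$.

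An alternating form on a plane is zero or non-degenerate. By \ref{identities}(i), therefore,
for any non-zero $u\in P$ and any $w\in V$,
\begin{equation}\label{eq:test}
w\in V_0\quad\text{if and only if}\quad u*w\in P^\perp.
\end{equation}
Since $P\subset V_0$, this shows that $P*P\subset P^\perp$. Now let $u,v\in P$ with $u\ne0$.
By \ref{identities}(iii), $u*(v*u)=q(u)(u*v)\in P^\perp$. Hence $v*u\in V_0$ by \eqref{eq:test}.
\end{proof}

\begin{theorem}\label{normal}
There is a separable quadratic extension $E/K$, with conjugation $s\mapsto\bar s$, to which
$\theta$ extends as a Tits endomorphism commuting with conjugation. Moreover, there are
$\delta\in K^*$ and $K$-linear bijections $s\mapsto sd$ and $s\mapsto sd'$ from $E$ to $P$
and to $Q$ such that
$$q(sd)=\delta s\bar s,\qquad q(sd')=\delta^{\theta+1}s\bar s$$
and, for all $s,t\in E$,
\begin{equation}\label{eq:table}
\begin{aligned}
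sd*td&=st^\theta d',&\qquad sd*td'&=\delta\bar st^\theta d',\\
sd'*td&=\delta^\theta s\bar t^{\,\theta}d,& sd'*td'&=\delta^{\theta+1}\bar st^\theta d.
\end{aligned}
\end{equation}
\end{theorem}

\begin{proof}
Let $d\in P$ be non-zero and let $\delta=q(d)$. On $P$, the form $q$ is anisotropic and $f$ is
non-degenerate. Hence there are a separable quadratic extension $E/K$, whose norm and trace we now
call $N$ and $T$, and a $K$-linear bijection $s\mapsto sd$ from $E$ to $P$ with $1d=d$ and
$q(sd)=\delta N(s)$. Let $sd'=sd*d$. By (P4), $q(sd')=\delta^{\theta+1}N(s)$, so
$s\mapsto sd'$ is a $K$-linear bijection from $E$ to $Q$.

By \ref{planes}, we can write $sd*td=m_t(s)d'$, where $m_t$ is a $K$-linear map from $E$ to $E$.
We have $m_1={\rm id}$ and $N(m_t(s))=N(t)^\theta N(s)$. By (P1), (P3) and \ref{planes}, the map
$t\mapsto m_t$ is additive and $\theta$-semilinear. Let $\tau(t)=m_t(1)$. For $t\ne0$, the map
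$\tau(t)^{-1}m_t$ fixes $1$ and preserves $N$, hence also $T$, so it is the identity or the conjugation.
In the second case, $m_{t+1}={\rm id}+m_t$ would be a multiple of neither of these two maps, because
they are linearly independent over $E$. Therefore
$$sd*td=s\tau(t)d'.$$

From $N(\tau(t))=N(t)^\theta$ and $\tau(1)=1$, we get $T(\tau(t))=T(t)^\theta$. Hence $\tau$ commutes
with conjugation, and
$$\tau(t)^2=T(t)^\theta\tau(t)+N(t)^\theta=\tau\bigl(T(t)t+N(t)\bigr)=\tau(t^2).$$
Since $E=K+Kt$ for $t\notin K$, it follows that $\tau$ is a field endomorphism extending $\theta$.
We denote it by $\theta$ from now on. This gives the first entry of \eqref{eq:table}.

For $s\ne0$, apply \ref{identities}(iii) with $u=sd$ and $v=ts^{-\theta}d$. The result is
\begin{equation}\label{eq:second}
sd*td'=\delta\bar s\,s^2s^{-\theta^2}t^\theta d'.
\end{equation}
The embeddings $s\mapsto s^{\theta^2}$ and $s\mapsto s^2$ agree on $K$, so either $s^{\theta^2}=s^2$
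for all $s$ or $s^{\theta^2}=\bar s^2$ for all $s$. In the second case, (P1) and \eqref{eq:second}
give
$$(s+1)^2/(\bar s+1)=s^2/\bar s+1$$
for $s\notin K$. This simplifies to $s^2=\bar s^2$, which is false. Thus $\theta$ is a Tits endomorphism
of $E$, and \eqref{eq:second} is the second entry of \eqref{eq:table}.

By \ref{identities}(ii), the first row of \eqref{eq:table} implies that
$$st^\theta d'*td=\delta^\theta N(t)^\theta sd\quad\text{and}\quad
\delta\bar st^\theta d'*td'=\delta^{\theta+2}N(t)^\theta sd.$$
For $t\ne0$, take $st^\theta$ and $\delta\bar st^\theta$, respectively, as new variables to
obtain the second row.
\end{proof}

\section{The Involution $\xi$}\label{sec:xi}

In this section we find the quadrangle $\Xi$ inside a building of type $F_4$. The first two
items apply to any $\Delta=F_4(E,\theta)$.

\begin{notation}\label{levi}
Let $R$ and $R^-$ be the $\{2,3\}$-residues containing $c$ and $c^-$. Let $\tilde U_i$ be the
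group generated by the $U_a$ with $a\in\Phi_i$, and abbreviate $x_{a_{i,k}}$ to $x_{i,k}$ and
$x_{a_i}$ to $z_i$. By \ref{coordinates}(i), each $\tilde U_i$ is the direct product of five root groups
and commutes with $\tilde U_{i+1}$. We have $U_R=\tilde U_1\tilde U_2\tilde U_3\tilde U_4$, with
unique factorization. Since $\sqrt2+\zeta^{\pm3}=\zeta^{\pm1}$ and
$1+\sqrt2\zeta^{\pm3}=\zeta^{\pm2}$, the non-trivial commutator relations among the root groups in $U_R$ are
\begin{gather}
[x_{i,k}(s),x_{i+2,k+4}(t)]=z_{i+1}(st),\label{eq:A}\\
[x_{1,k}(t),x_{4,k\pm3}(s)]=x_{2,k\pm1}(st^\theta)\,x_{3,k\pm2}(ts^\theta),\label{eq:B}\\
[z_1(t),x_{4,k}(s)]=x_{2,k}(st),\qquad[x_{1,k}(t),z_4(s)]=x_{3,k}(st),\label{eq:C}\\
[z_1(t),z_4(s)]=z_2(st^\theta)\,z_3(ts^\theta).\label{eq:D}
\end{gather}

Let $M$ be the group generated by the eight groups $U_{b_k}$. It stabilizes $R$ and $R^-$ and is
transitive on the ordered pairs of opposite chambers of $R$. By \ref{coordinates}(i), it normalizes each
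$\tilde U_i$ and centralizes each $U_{a_i}$.

A Galois involution $\xi$ that stabilizes $\Sigma$ and acts on it as $r$ stabilizes $R$ and $R^-$ and
normalizes each $\tilde U_i$. For such a $\xi$, we set
$$Y_i=C_{\tilde U_i}(\xi),\qquad Y_+=Y_1Y_2Y_3Y_4=C_{U_R}(\xi),\qquad
X_{i,k}(s)=x_{i,k}(s)\,x_{i,k}(s)^\xi\in Y_i.$$
\end{notation}

\begin{lemma}\label{sequence}
Let $\xi$ be as in {\rm\ref{levi}} and suppose that the $\gen\xi$-chambers have type $\{2,3\}$.
Then $(Y_+,Y_1,\ldots,Y_4)$ is the root group sequence of $\Delta^{\gen\xi}$ based at $R$
and at the apartment containing $R$ and $R^-$.
\end{lemma}

\begin{proof}
By \ref{descent} and \ref{rhizo}, $\Delta^{\gen\xi}$ is a Moufang quadrangle.
View $\Sigma$ as a triangulated unit sphere. The fixed circle of $r$ consists of the eight vertices $a_j$
and the arcs between them. The corresponding residues of $\Delta$ form an apartment of
$\Delta^{\gen\xi}$, in which $R$ is the arc from $a_2$ to $a_3$. Every root in $\Phi_i$ has positive
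inner product with $a_{i-1}$, $a_i$ and $a_{i+1}$, so $Y_i$ acts trivially on the residues of these three
vertices. Hence $Y_i$ lies in the root group of the half-apartment centered at $a_i$.
By \ref{descent}(iii), the product of these four root groups is $Y_+$. By unique factorization,
all four inclusions are equalities.
\end{proof}

\begin{notation}\label{xi}
Now let $E$, $\theta$ and $\delta$ be as in \ref{normal}, let $\chi$ be the conjugation of $E/K$ and
let $\Delta=F_4(E,\theta)$. The linear form $\ell(a)=2\gen{a,b_2+b_3}$ maps $\Phi$ into
${\mathbb Z}[\sqrt2]$. By \ref{coordinates}, there is an element $\xi\in G\chi$ such that
$$x_a(t)^\xi=x_{r(a)}(\delta^{\ell(a)}\bar t\,)$$
for all $a\in\Phi$ and $t\in E$. Since $\ell\circ r=-\ell$ and $\ell\circ\pi=\ell$, it is a
$\chi$-involution commuting with $\sigma$. The coefficient $\delta_k:=\delta^{\ell(a_{i,k})}$ is
$\delta$ for $k=1,4$ and $\delta^{\theta+1}$ for $k=2,3$, and
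\begin{equation}\label{eq:flip}
X_{i,k}(s)=x_{i,k}(s)\,x_{i,k+4}(\delta_k\bar s)=X_{i,k+4}(\delta_k\bar s).
\end{equation}
For $s,s'\in E$ and $t\in K$, let
$$X_i(sd+s'd'+[t])=\begin{cases}
X_{i,1}(s)\,X_{i,3}(s')\,z_i(t)&\text{if $i=1$ or $3$,}\\
X_{i,4}(s)\,X_{i,2}(s')\,z_i(t)&\text{if $i=2$ or $4$.}
\end{cases}$$
Then $X_i$ is an isomorphism from $V$ to $Y_i$, and $X_i(v)^\sigma=X_{5-i}(v)$.
\end{notation}

\begin{proposition}\label{match}
The maps $y_i(v)\mapsto X_i(v)$ extend to an isomorphism from $U_+$ to $Y_+$.
\end{proposition}

\begin{proof}
The commutator map from $Y_2\times Y_4$ to $Y_3$ is bi-additive. By \eqref{eq:A} and \eqref{eq:flip},
it is trivial on $[K]$ and on pairs of vectors from different summands of $V=P\oplus Q\oplus[K]$, and
$$[X_{2,k}(s),X_{4,k}(t)]=z_3\bigl(\delta_k(s\bar t+\bar st)\bigr)$$
for $k=2,4$. Thus $[X_2(u),X_4(v)]=X_3([f(u,v)])$ for all $u,v\in V$, and our maps extend to an
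isomorphism from $U_2U_3U_4$ to $Y_2Y_3Y_4$. It remains to compare the actions of $U_1$ and $Y_1$ on
these groups, which can be done on generators. Conjugation by $\sigma$ gives
$[X_1(u),X_3(v)]=X_2([f(u,v)])$. So we need only check that
\begin{equation}\label{eq:goal}
[X_1(v),X_4(u)]=X_2(u*v)\,X_3(v*u)
\end{equation}
when each of $u$ and $v$ lies in $P$, $Q$ or $[K]$. Note that $\sigma$ interchanges the roles of $u$ and $v$.

If $u,v\in[K]$, then \eqref{eq:goal} is \eqref{eq:D}. If $v=[t]$ and $X_4(u)=X_{4,k}(s)$ with $k=2$ or $4$,
then by \eqref{eq:comm}, \eqref{eq:A} and \eqref{eq:C}, the commutator is
$$X_{2,k}(ts)\,z_3(t\delta_ks\bar s)=X_2(tu)\,X_3([tq(u)]),$$
in agreement with (P2).

This leaves the case $u,v\in P\cup Q$. The group generated by the two root groups on the left of
\eqref{eq:B} commutes with its conjugate under $\xi$, so $g\mapsto gg^\xi$ is a homomorphism on it. Hence
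$$[X_{1,k}(t),X_{4,k\pm3}(s)]=X_{2,k\pm1}(st^\theta)\,X_{3,k\pm2}(ts^\theta).$$
By \eqref{eq:flip}, this relation covers all four possibilities:
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{cc|cc|l}
u&v&X_1(v)&X_4(u)&\text{$Y_2$-component of $[X_1(v),X_4(u)]$}\\ \hline
sd&td&X_{1,1}(t)&X_{4,4}(s)&X_{2,2}(st^\theta)\\
sd&td'&X_{1,3}(t)&X_{4,0}(\delta\bar s)&X_{2,2}(\delta\bar st^\theta)\\
sd'&td&X_{1,1}(t)&X_{4,6}(\delta^{\theta+1}\bar s)&
X_{2,0}(\delta^{\theta+1}\bar st^\theta)=X_{2,4}(\delta^\theta s\bar t^{\,\theta})\\
sd'&td'&X_{1,3}(t)&X_{4,6}(\delta^{\theta+1}\bar s)&X_{2,4}(\delta^{\theta+1}\bar st^\theta)
\end{array}$$
By \eqref{eq:table}, the last column is $X_2(u*v)$. Applying $\sigma$, we see that the
$Y_3$-component is $X_3(v*u)$.
\end{proof}

\begin{proposition}\label{admissible}
The involution $\xi$ in {\rm\ref{xi}} is admissible.
\end{proposition}

\begin{proof}
Since $\xi$ stabilizes $R$, the $\gen\xi$-chambers have a common type $A\subset\{2,3\}$ by
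\ref{descent}(i) and \ref{rhizo}. They are permuted by $\sigma$, so $A$ is $\{2,3\}$ or empty.
It therefore suffices to show that $\xi$ fixes no chamber of $R$.

Suppose that $\xi$ fixes $c^g$, where $g\in M$. Then $\xi':=g\xi g^{-1}$ fixes $c$ and stabilizes $R^-$.
Let $u$ be the element of $U_c$ with $(c^-)^u=(c^-)^{\xi'}$. It stabilizes $R^-$, so
$u\in U_{b_1}U_{b_2}U_{b_3}U_{b_4}$ by \ref{radical}. The root $a=a_{4,2}$ has non-negative inner
product with $b_1,\ldots,b_4$, so $u$ centralizes $U_a$. Since $\xi'u^{-1}$ fixes $\Sigma$ pointwise,
it follows that $\xi'$ normalizes $U_a$.

Thus $\xi$ acts on the elementary abelian $2$-group $U_a^g\subset\tilde U_4$, and it must fix a non-trivial
element. This element is $X_4(v)$ for some $v\ne0$. By \eqref{eq:C}, $[z_1(1),U_a]\subset\tilde U_2$.
Since $g$ centralizes $z_1(1)$ and normalizes $\tilde U_2$, we get $[z_1(1),X_4(v)]\in\tilde U_2$.
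By \ref{match}, however, this commutator is $X_2(v)X_3([q(v)])$. Hence $q(v)=0$, although $q$ is anisotropic.
\end{proof}

\section{Proofs of \ref{main1}, \ref{main2} and \ref{main3}}\label{sec:proofs}

\begin{proof}[Proof of {\rm\ref{main1}}]
Let $\xi$ be as in \ref{xi}. It is admissible by \ref{admissible}. By \ref{sequence}, the isomorphism
in \ref{match} is an isomorphism of root group sequences. By \cite[7.5]{TW}, it is induced by an
isomorphism from $\Xi$ to $\Delta^{\gen\xi}$ which respects the base apartments and base chambers.
Use it to identify the two quadrangles. Then $\rho$ and $\sigma$ induce the same reflection of the base
apartment and the same automorphism of $U_+$. Every $U_+$-orbit of chambers meets the base apartment,
so $\rho$ and $\sigma$ agree.
\end{proof}

\begin{proof}[Proof of {\rm\ref{main2}}]
Let $\xi$ be the extension of $\kappa$ given by \ref{tits}. It is a $\chi$-involution commuting
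with $\sigma$, and it stabilizes a proper residue, so \ref{descent} applies to $\gen\xi$ by \ref{rhizo}.
The type $A$ of the $\gen\xi$-chambers is invariant under $\sigma$, so it is $\emptyset$, $\{1,4\}$ or $\{2,3\}$.
Suppose that $A=\emptyset$. Then $\sigma$ is a polarity of the building $\Delta^{\gen\xi}$ of type $F_4$.
By \ref{absolute}, $\sigma$ and $\xi$ fix a common chamber, so $\kappa$ fixes panels of both types,
contrary to hypothesis. The set $\{1,4\}$ is not preserved by the opposition map of $\{1,2,4\}$,
so it is excluded by \ref{descent}(i). Thus $\xi$ is admissible.

A panel fixed by $\kappa$ is therefore a $\{2,3\}$-residue $R_1$ of $\Delta$. Let $c_1$ be a chamber of $R_1$
fixed by $\sigma$. Then $c_1^\xi$ is another such chamber. The Weyl distance between them is
a non-trivial element of the dihedral group of type $\{2,3\}$ fixed by the diagram automorphism,
so they are opposite in $R_1$. Let $R_2$ be a $\gen\xi$-chamber opposite $R_1$.
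The chambers $c_1$ and $\proj_{R_2}(c_1^\xi)$ are opposite in $\Delta$. The apartment through them
contains their images $c_1^\xi$ and $\proj_{R_2}(c_1)$, so it is stabilized by $\xi$.

To determine the isomorphism type of $\Delta^{\gen\xi}$, we may conjugate $\xi$ by an element of $G$ and
assume that this apartment is $\Sigma$ and that $c_1=c$. Then $\xi$ acts on $\Sigma$ as $r$. By \ref{sequence},
the root groups of $\Delta^{\gen\xi}$ are abelian. By \eqref{eq:A},
$$[X_{i,k}(s),X_{i+2,k+4}(1)]=z_{i+1}(s)\,z_{i+1}(s)^\xi,$$
which is non-trivial for some $s$ because $\chi\ne1$. Hence $[Y_1,Y_3]$ and $[Y_2,Y_4]$ are both
non-trivial. The Moufang quadrangles fall into the six families \cite[16.2--16.7]{TW} by \cite[17.4]{TW}.
In those of involutory, quadratic form and indifferent type, one of these two commutator groups is trivial.
The remaining quadrangles of pseudo-quadratic type and those of type $E_6$, $E_7$ and $E_8$ have
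non-abelian root groups. Thus $\Delta^{\gen\xi}$ is of type $F_4$.
\end{proof}

\begin{proof}[Proof of {\rm\ref{main3}}]
Since $\xi^2=1$, we have $\chi^2=1$. By \ref{coordinates}(iv), conjugation by $\sigma$ turns the field
automorphism $\chi$ into $\theta\chi\theta^{-1}$. It fixes $\xi\in G\chi$, so $\chi$ commutes with $\theta$.
Hence $\theta\chi$ is a Tits endomorphism with image $E^\theta$, and $F_4(E,\theta\chi)=\Delta$.
Passing from $\theta$ to $\theta\chi$ replaces $x_a(t)$ by $x_a(t^\chi)$ for long $a$ only, so it replaces
$\sigma$ by $\sigma\chi$. By \ref{tits}, $\Delta^{\gen{\sigma\chi}}={\mathcal O}(E,\theta\chi)$.

We claim that $\sigma\xi$ is conjugate under $G$ to $\sigma\chi$. By \ref{absolute} and
\ref{coordinates}(iii), some $G$-conjugate of $\sigma\xi$ stabilizes $\Sigma$ and $c$. It lies in
$\sigma\chi G$, so it has the form $x_a(t)\mapsto x_{\pi(a)}(h(a)t^\chi)$. After conjugating by a diagonal
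automorphism, we have $h(a)=1$ for the first two simple roots. Since the automorphism has order~$2$,
$h(a)=1$ for the other two as well. This proves the claim, and thus (i) holds.
Conjugation by $G$ preserves the coset $G\chi$, so $\xi$ induces a $\chi$-involution on both octagons.

The group $\Gamma$ has order~$4$ because $\xi$ preserves types and $\sigma$ does not.
The type of a $\Gamma$-stable residue contains $\{2,3\}$ and is invariant under $\sigma$. So the set $X$ of
proper $\Gamma$-stable residues is the set of $\gen\xi$-chambers fixed by $\sigma$. By \ref{absolute},
$X$ contains two opposite residues $R_1$ and $R_2$. The group $U_{R_1}$ is a non-trivial nilpotent $2$-group,
so $\Gamma$ centralizes some $u\ne1$ in its center. Then $R_2^u$ is a third element of $X$. Thus (ii) holds.
The panels of the two octagons are residues of type $\{1,4\}$ or $\{2,3\}$, and those fixed by $\xi$
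are the elements of $X$. Thus (iii) holds.

It follows that all four Moufang sets in (iv) are defined and have $X$ as their set of points.
Let $R_1\in X$ and $Z=C_{U_{R_1}}(\Gamma)$. By \ref{descent}(iii), $Z$ lies in the unipotent radical of
$R_1$ in $\Delta^{\gen\xi}$. In either octagon, $R_1$ is a panel. There $Z$ lies in the unipotent
radical of a chamber of $R_1$, again by \ref{descent}(iii), and acts trivially on $R_1$, so it lies in the
unipotent radical of $R_1$. Hence the group induced by $Z$ on $X$ is contained in each of the four root groups
at $R_1$. All these groups are sharply transitive on $X\setminus\{R_1\}$, so they are equal. Thus (iv) holds.
\end{proof}

\section{Simplicity}\label{sec:simple}

It remains to prove \ref{simple}. By \ref{main3}(iv) and the proof of \ref{main1}, we may assume that
the Moufang set is $\Delta^\Gamma$, where $\Gamma=\gen{\xi,\sigma}$ and $\xi$ is as in \ref{xi}.
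Let $H$ be the subgroup of $G$ generated by the groups $C_{U_{R_1}}(\Gamma)$ for all $\Gamma$-chambers $R_1$.
It is $2$-transitive on the $\Gamma$-chambers. It is generated by the conjugates of the nilpotent group
$U:=C_{U_R}(\Gamma)$, which is normal in the stabilizer of $R$. Iwasawa's criterion \cite{Iwasawa} says
that a perfect primitive permutation group is simple if it is generated by the conjugates of a solvable
normal subgroup of a point stabilizer. So it suffices to show that $U\subset[H,H]$.

For $t\in K^*$, let $h_t$ be the diagonal automorphism given by $a\mapsto t^{2\gen{a,a_2+a_3}}$.
It centralizes $M$ and $\Gamma$, so it normalizes $H$. Moreover,
\begin{equation}\label{eq:torus}
X_i(v)^{h_t}=\begin{cases}X_i(tv)&\text{if $i=1$ or $4$,}\\
X_i(t^{\theta+1}v)&\text{if $i=2$ or $3$.}\end{cases}
\end{equation}
Choose $g\in H$ interchanging $R$ and $R^-$. The involution $n_{-1}\in G$ also interchanges them, and it
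inverts $h_t$. The product $gn_{-1}$ stabilizes $R$ and $R^-$. By \ref{coordinates}(iii) and \ref{levi},
it is a diagonal automorphism times an element of $M$, so it centralizes $h_t$.
Hence $g$ inverts $h_t$, and
$$h_{t^2}=[g,h_t]\in H.$$

Since $q(d+[t])\ne0$ for all $t\in K$, we have $\delta\notin K^\theta$, so $K\ne{\mathbb F}_2$. We can therefore
choose $s\in K^*$ with $s\ne1$ and $h_s\in H$. Also $s^{\theta+1}\ne1$, because $(s^{\theta+1})^{\theta-1}=s$.
Let
$$U_0=U\cap Y_2Y_3=\{X_2(v)X_3(v)\mid v\in V\}.$$
Every element of $U$ is congruent modulo $Y_2Y_3$ to some $X_1(v)X_4(v)$. This identifies $U/U_0$ with a
subgroup of $V$, which is a $K$-subspace by \eqref{eq:torus}. The element $h_s$ acts on the vector spaces
$U_0$ and $U/U_0$ as the scalars $s^{\theta+1}$ and $s$, neither of which is~$1$.
Therefore $U=[U,h_s]\subset[H,H]$, and \ref{simple} is proved.\qed

\begin{thebibliography}{MPW}

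\bibitem[DM]{DM} T. De Medts, {\it An algebraic structure for Moufang quadrangles},
Mem. Amer. Math. Soc. {\bf173} (2005), no.~818.

\bibitem[DSW]{DSW} T. De Medts, Y. Segev and R. M. Weiss, Tits endomorphisms and buildings of type $F_4$,
{\it Ann. Inst. Fourier} {\bf67} (2017), 2349--2421; arXiv:1703.05026.

\bibitem[Iw]{Iwasawa} K. Iwasawa, \"Uber die Einfachheit der speziellen projektiven Gruppen,
{\it Proc. Imp. Acad. Tokyo} {\bf17} (1941), 57--59.

\bibitem[MPW]{MPW} B. M\"uhlherr, H. P. Petersson and R. M. Weiss, {\it Descent in Buildings},
Ann. of Math. Studies 190, Princeton University Press, 2015.

\bibitem[MV1]{MV1} B. M\"uhlherr and H. Van Maldeghem, Exceptional Moufang quadrangles of type $F_4$,
{\it Canad. J. Math.} {\bf51} (1999), 347--371.

\bibitem[MV2]{MV2} B. M\"uhlherr and H. Van Maldeghem, Moufang sets from groups of mixed type,
{\it J. Algebra} {\bf300} (2006), 820--833.

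\bibitem[MW1]{MW1} B. M\"uhlherr and R. M. Weiss, Galois involutions and exceptional buildings,
{\it Enseign. Math.} {\bf62} (2016), 207--260.

\bibitem[MW2]{MW2} B. M\"uhlherr and R. M. Weiss, Rhizospheres in spherical buildings,
{\it Math. Ann.} {\bf369} (2017), 839--868.

\bibitem[RV]{RV} J. Roth and H. Van Maldeghem, Mixed relations for buildings of type $F_4$,
{\it Innov. Incidence Geom.} {\bf20} (2023), 543--578.

\bibitem[Ste]{Steinberg} R. Steinberg, {\it Lectures on Chevalley Groups}, Yale University, 1968.

\bibitem[Str]{Struyve} K. Struyve, Moufang sets related to polarities in exceptional Moufang quadrangles
of type $F_4$, {\it Innov. Incidence Geom.} {\bf10} (2009), 121--132.

\bibitem[T1]{bn} J. Tits, {\it Buildings of Spherical Type and Finite BN-Pairs},
Lecture Notes in Math. 386, Springer, 1974.

\bibitem[T2]{octagons} J. Tits, Moufang octagons and the Ree groups of type ${}^2F_4$,
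{\it Amer. J. Math.} {\bf105} (1983), 539--594.

\bibitem[TW]{TW} J. Tits and R. M. Weiss, {\it Moufang Polygons}, Springer, 2002.

\end{thebibliography}

\end{document}
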